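# A short proof of the formula for free cumulants of products, in every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi, Muñoz George and Sigarreta proved a formula for third order free cumulants whose arguments are products. We derive it directly from the definition of the cumulants, using two elementary facts about permutations. The proof does not classify non-crossing partitioned permutations and does not use the first or second order formula. It works without change in every order, and it extends to all genera.

## 1. Introduction

Split $[n]=\{1,\dots,n\}$ into consecutive intervals of lengths $n_1,\dots,n_m\ge 1$, and let

$$N=\{n_1,\ n_1+n_2,\ \dots,\ n_1+\dots+n_m\}$$

be the set of their right endpoints. Given non-commutative random variables $a_1,\dots,a_n$, let $A_1,\dots,A_m$ be their ordered products over these intervals. A permutation *separates* $N$ if each of its cycles contains at most one point of $N$. Write $\gamma_{p,q,l}$ for the permutation with three cycles of consecutive integers, of lengths $p,q,l$. The remaining notation is recalled in Section 2.

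**Theorem A** ([AMS, Theorem 1.1]). *Let $m=r+s+t$ with $r,s,t\geq1$, and put*

$$p=n_1+\dots+n_r,\qquad q=n_{r+1}+\dots+n_{r+s},\qquad l=n_{r+s+1}+\dots+n_m .$$

*In any third order non-commutative probability space,*

$$\kappa_{r,s,t}(A_1,\dots,A_m)=\sum_{\substack{(\mathcal V,\pi)\in \mathcal{PS}_{NC}(p,q,l)\\ \pi^{-1}\gamma_{p,q,l}\text{ separates }N}}\kappa_{(\mathcal V,\pi)}(a_1,\dots,a_n).$$

**Previous results.** The formula for classical cumulants of products is due to Leonov and Shiryaev [LS]. Krawczyk and Speicher [KS] proved the first order free version, and Mingo, Speicher and Tan [MST] proved the second order version. Recent work building on the latter includes [MP] and [ALS]. For products $a_ib_i$ of two *free* families there is a formula in all orders [CMSS, Theorem 7.9], but Theorem A assumes no freeness.

The only earlier proof of Theorem A that I know is the original one, in Sections 4–7 and Appendix A of [AMS]. It uses the first and second order formulas, a classification of $\mathcal{PS}_{NC}(p,q,l)$ into four families [MM], and a restriction theorem for non-crossing permutations on several circles. It then proceeds by induction on $(r,s,t)$, with a separate base case and seven resummation lemmas. I know of no earlier version in order four or higher.

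**What is new.** Section 3 gives a self-contained proof that needs none of those ingredients. It proves the formula in every order (Theorem B). Section 5 extends it to all genera (Theorem C).

The idea is as follows. Every permutation factors uniquely as $\rho\tau$, where $\rho$ separates $N$ and $\tau$ moves only points of $N$. This factorization respects lengths and cycle partitions, so it splits the moment–cumulant sum for the $a$'s into two nested sums. The outer sum, over $\tau$, is the moment–cumulant sum for the $A$'s. Hence the inner sum, over $\rho$, is the cumulant of the $A$'s.

**Credit.** Expanding one moment in two ways is the starting point of [MST] and [AMS] as well. Both papers use the inflation map of Section 2 and the permutation induced on $N$. Lemma 1 is a special case of [CMSS, Lemma 4.7], and we use it in the way that gives associativity of the product of partitioned permutations there. Lemma 2 is the classical cycle-insertion decomposition behind Jucys's factorization of $\sum_\sigma \hbar^{|\sigma|}\sigma$ [J]. Its bijection also appears, in another form, in [AMS, Appendix A]. Both lemmas are proved below. The new step is to apply the factorization to the whole moment–cumulant system at once, which removes every case-by-case check of planarity.

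## 2. Definitions and statement

We use the definitions of [CMSS], as does [AMS].

**Partitioned permutations.** Let $X$ be a finite set and $S_X$ its symmetric group, with products composed from right to left. The symbol $\#$ counts cycles or blocks. For $\sigma\in S_X$, let $0_\sigma$ be the partition of $X$ into the cycles of $\sigma$, and let $|\sigma|=|X|-\#\sigma$.

A *partitioned permutation* is a pair $x=(\mathcal V,\pi)$, where $\pi\in S_X$ and $\mathcal V$ is a partition of $X$ whose blocks are unions of cycles of $\pi$. These pairs form the set $\mathcal{PS}(X)$. For $\sigma\in S_X$, define

$$|x|=|X|-2\,\#\mathcal V+\#\pi,\qquad x\sigma=(\mathcal V\vee 0_\sigma,\ \pi\sigma)\in\mathcal{PS}(X).$$

We write

$$x\xrightarrow{\ \sigma\ }z\qquad\text{if}\qquad z=x\sigma\ \text{ and }\ |z|=|x|+|\sigma| .$$

In the notation of [CMSS], this says $x\cdot(0_\sigma,\sigma)=z$. If $z=(\mathcal U,\gamma)$, the label of such an arrow is necessarily $\sigma=\pi^{-1}\gamma$.

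By definition, $\mathcal{PS}_{NC}(z)$ is the set of all $x$ having an arrow to $z$. In particular $\mathcal{PS}_{NC}(p,q,l)=\mathcal{PS}_{NC}(1_n,\gamma_{p,q,l})$, where $1_n$ is the one-block partition.

**Moments and cumulants.** A higher order probability space is a unital algebra $\mathcal A$ with multilinear maps $\varphi_j:\mathcal A^j\to\mathbb C$, $j\ge1$, that are symmetric and tracial in each argument. The usual normalizations at the unit play no role here. If only $\varphi_1,\varphi_2,\varphi_3$ are given, set $\varphi_j=0$ for $j>3$. This choice does not affect Theorem A (see Section 4).

Let $a=(a_i)_{i\in X}$ be a family in $\mathcal A$. For a cycle $c=(i_1\,\dots\,i_h)$, put $a_c=a_{i_1}\cdots a_{i_h}$. The moment indexed by $z=(\mathcal U,\gamma)$ is

$$\varphi_z[a]=\prod_{B\in\mathcal U}\varphi_j(a_{c_1},\dots,a_{c_j}),$$

where, in each factor, $c_1,\dots,c_j$ are the cycles of $\gamma$ contained in $B$. The *free cumulants* $\kappa_x[a]$ are defined by the system

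$$\varphi_z[a]=\sum_{\sigma\in S_X}\ \sum_{x\xrightarrow{\sigma}z}\kappa_x[a]\qquad\text{for all }z\in\mathcal{PS}(X);\tag{1}$$

see [CMSS, Definition 7.4] and [AMS, §2.2]. The term $\sigma=\mathrm{id}$ is $\kappa_z[a]$, and every other term has $|x|<|z|$. So (1) is unitriangular and **has exactly one solution**. The symbol $\kappa_{r,s,t}$ means $\kappa_{(1_m,\gamma_{r,s,t})}$.

**Inflation.** From now on we label each interval, and the product over it, by its right endpoint. Thus for $i\in N$, we let $I_i$ be the interval ending at $i$, read as an increasing word, and we put $A_i=\prod_{j\in I_i}a_j$ and $A=(A_i)_{i\in N}$.

For $u\in\mathcal{PS}(N)$, define $\hat u\in\mathcal{PS}([n])$ by replacing each $i\in N$ with $I_i$, in every block and every cycle of $u$. By the definition of the moments,

$$\varphi_u[A]=\varphi_{\hat u}[a].\tag{2}$$

**Theorem B.** *Let $u\in\mathcal{PS}(N)$, and let $\gamma$ be the permutation of $\hat u$. Then*

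$$\kappa_u[A]=\sum_{\substack{(\mathcal V,\pi)\in\mathcal{PS}_{NC}(\hat u)\\ \pi^{-1}\gamma\text{ separates }N}}\kappa_{(\mathcal V,\pi)}[a].$$

To obtain Theorem A, identify $N$ with $[m]$ in increasing order and take $u=(1_m,\gamma_{r,s,t})$, so that $\hat u=(1_n,\gamma_{p,q,l})$. Taking $u$ with one block and $k$ cycles gives the formula of order $k$.

## 3. The proof

**Lemma 1.** *For all $x\in\mathcal{PS}(X)$ and $\sigma\in S_X$, we have $|x\sigma|\le|x|+|\sigma|$.*

*Proof.* Let $x=(\mathcal V,\pi)$, and first let $\sigma=(i\ j)$. Multiplying $\pi$ by $\sigma$ splits one cycle in two if $i,j$ lie in the same cycle, and merges two cycles otherwise. If $i,j$ lie in the same block of $\mathcal V$, the partition is unchanged, so $|x\sigma|=|x|\pm1$. If they do not, both $\#\mathcal V$ and $\#\pi$ drop by one, so $|x\sigma|=|x|+1$.

For general $\sigma$, write each cycle $(i_1\,\dots\,i_h)$ as $(i_1\ i_2)(i_2\ i_3)\cdots(i_{h-1}\ i_h)$. This expresses $\sigma$ as a product of $|\sigma|$ transpositions whose cycle partitions have join $0_\sigma$. Applying them to $x$ one at a time yields $x\sigma$, and each raises the length by at most one. $\square$

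Let $R\subseteq S_{[n]}$ be the set of permutations that separate $N$. Regard $S_N$ as the subgroup of $S_{[n]}$ fixing every point outside $N$. This does not change $|\tau|$ for $\tau\in S_N$.

**Lemma 2.** *The map $(\rho,\tau)\mapsto\rho\tau$ is a bijection $R\times S_N\to S_{[n]}$, and*

$$0_{\rho\tau}=0_\rho\vee0_\tau,\qquad|\rho\tau|=|\rho|+|\tau| .$$

*Proof.* For $i\in N$, write the cycle of $\rho$ through $i$ as a word $W_i$ ending in $i$. No other letter of $W_i$ lies in $N$. The permutation $\rho\tau$ agrees with $\rho$ outside $N$, and sends $i\in N$ to the first letter of $W_{\tau(i)}$. So the cycles of $\rho\tau$ are the cycles of $\rho$ that avoid $N$, together with the concatenations

$$(W_{i_1}W_{i_2}\cdots W_{i_h}),\qquad\text{one for each cycle }(i_1\,i_2\,\dots\,i_h)\text{ of }\tau\text{ on }N.\tag{3}$$

Every permutation has this form in exactly one way: cutting its cycles after each point of $N$ recovers the words $W_i$ and the order in which they follow each other. This proves bijectivity.

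The identity $0_{\rho\tau}=0_\rho\vee0_\tau$ is read off from (3). Also, each $h$-cycle of $\tau$ merges $h$ cycles of $\rho$ into one. Hence $\#\rho-\#(\rho\tau)=\sum(h-1)=|\tau|$. $\square$

For example, if $N=\{2,5,6\}$, then $(1\,3\,2\,4\,6)(5)=\rho\tau$ with $\rho=(1\,3\,2)(4\,6)(5)$ and $\tau=(2\ 6)$.

**Proof of Theorem B.** For $y\in\mathcal{PS}([n])$, put

$$K(y)=\sum_{\rho\in R}\ \sum_{x\xrightarrow{\rho}y}\kappa_x[a].$$

We must show that $\kappa_u[A]=K(\hat u)$.

*Step 1: factor the arrows.* Let $x\in\mathcal{PS}([n])$, $\rho\in R$ and $\tau\in S_N$. By Lemma 2, $x(\rho\tau)=(x\rho)\tau$. The two lemmas then give

$$|x(\rho\tau)|\ \le\ |x\rho|+|\tau|\ \le\ |x|+|\rho|+|\tau|\ =\ |x|+|\rho\tau| .$$

The two ends are equal exactly when both inequalities are equalities. That is, $x\xrightarrow{\rho\tau}z$ holds if and only if $x\xrightarrow{\rho}y\xrightarrow{\tau}z$, where necessarily $y=x\rho$. Writing each $\sigma$ in (1) uniquely as $\rho\tau$, we obtain

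$$\varphi_z[a]=\sum_{\tau\in S_N}\ \sum_{y\xrightarrow{\tau}z}K(y)\qquad\text{for all }z\in\mathcal{PS}([n]).\tag{4}$$

*Step 2: identify the arrows into $\hat u$.* Let $\beta\in R$ be the permutation whose cycles are the words $I_i$. By (3), inflation turns a permutation $\alpha\in S_N$ into $\beta\alpha$. Inflation is injective, and for $v\in\mathcal{PS}(N)$ and $\tau\in S_N$ we have

$$\widehat{v\tau}=\hat v\,\tau,\qquad|\hat v|=|v|+n-m.\tag{5}$$

In the first identity, the permutations agree because $\beta(\alpha\tau)=(\beta\alpha)\tau$. The partitions agree because both arise from that of $\hat v$ by merging, for each $i\in N$, the blocks containing $i$ and $\tau(i)$. The second identity holds because inflation preserves the numbers of blocks and cycles.

Now suppose that $y\tau=\hat u$, where $\tau\in S_N$ and $u=(\mathcal U,\alpha)$. The permutation of $y$ is $\beta(\alpha\tau^{-1})$, the inflation of $\alpha\tau^{-1}\in S_N$. The blocks of $y$ are unions of cycles of this permutation. Hence $y=\hat v$ for a unique $v\in\mathcal{PS}(N)$. Together with (5), this shows that for $\tau\in S_N$,

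$$y\xrightarrow{\ \tau\ }\hat u\quad\Longleftrightarrow\quad y=\hat v\ \text{ for some }\ v\xrightarrow{\ \tau\ }u.\tag{6}$$

*Step 3: conclude.* By (2), (4) and (6),

$$\varphi_u[A]=\varphi_{\hat u}[a]=\sum_{\tau\in S_N}\ \sum_{v\xrightarrow{\tau}u}K(\hat v)\qquad\text{for all }u\in\mathcal{PS}(N).$$

So $v\mapsto K(\hat v)$ solves the system (1) for the family $A$. That system has only one solution, so $\kappa_u[A]=K(\hat u)$. $\blacksquare$

This proves Theorem B, and with it Theorem A.

## 4. Two remarks on conventions

**Spaces of third order.** For $x=(\mathcal V,\pi)$, let $e(x)=\#\pi-\#\mathcal V$, so that $|x|=|\pi|+2e(x)$. If $x\xrightarrow{\sigma}z$, then the triangle inequality for permutations gives

$$2e(z)-2e(x)=|\pi|+|\sigma|-|\pi\sigma|\ge0.$$

So the equations (1) with $e(z)\le2$ form a closed subsystem. It involves only $\varphi_1,\varphi_2,\varphi_3$, because a block of $z$ contains at most $e(z)+1$ cycles. Every cumulant in Theorem A belongs to this subsystem, so none depends on the $\varphi_j$ with $j>3$. The same applies in any finite order.

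**Multiplicativity.** Some authors impose (1) only when $z$ has one block, and define $\kappa_x$ as a product over the blocks of $x$. This gives the same cumulants. Indeed, if $x\sigma=z$, then $x$ and $\sigma$ restrict to each block of $z$, and all three lengths are additive over these blocks. By Lemma 1, $x\xrightarrow{\sigma}z$ holds if and only if it holds on every block of $z$. The product of the one-block equations is therefore equation (1) for $z$, and uniqueness applies.

## 5. All genera

The same argument applies when non-planar terms are kept. Put

$$d(x,\sigma)=|x|+|\sigma|-|x\sigma|,$$

which is non-negative by Lemma 1. Allow the $\varphi_j$ to take values in $\mathbb C[[\hbar]]$, and define $\kappa^\hbar$ by

$$\varphi_z[a]=\sum_{\sigma\in S_X}\ \sum_{x:\ x\sigma=z}\hbar^{d(x,\sigma)}\,\kappa^\hbar_x[a]\qquad\text{for all }z\in\mathcal{PS}(X).\tag{7}$$

Equivalently, $\hbar^{|z|}\varphi_z$ is the extended convolution of $\hbar^{|x|}\kappa^\hbar_x$ with the extended zeta function of [BCGLS, §2.2]. Modulo $\hbar$, the matrix of (7) is the unitriangular matrix of (1). So (7) has a unique solution over $\mathbb C[[\hbar]]$.

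**Theorem C.** *For every $u\in\mathcal{PS}(N)$,*

$$\kappa^\hbar_u[A]=\sum_{\rho\in R}\ \sum_{x:\ x\rho=\hat u}\hbar^{d(x,\rho)}\,\kappa^\hbar_x[a].$$

*Proof.* Let $K^\hbar(y)$ be the right-hand side with $y$ in place of $\hat u$. For $\rho\in R$ and $\tau\in S_N$, Lemma 2 gives

$$x(\rho\tau)=(x\rho)\tau,\qquad d(x,\rho\tau)=d(x,\rho)+d(x\rho,\tau).$$

By Step 2 above, $y\tau=\hat u$ holds exactly when $y=\hat v$ with $v\tau=u$. By (5), $d(\hat v,\tau)=d(v,\tau)$. Therefore

$$\varphi_u[A]=\varphi_{\hat u}[a]=\sum_{\tau\in S_N}\ \sum_{y:\ y\tau=\hat u}\hbar^{d(y,\tau)}K^\hbar(y)=\sum_{\tau\in S_N}\ \sum_{v:\ v\tau=u}\hbar^{d(v,\tau)}K^\hbar(\hat v).$$

Uniqueness of the solution of (7) finishes the proof. $\square$
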